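\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathcal C}
\newcommand{\CH}{\mathcal H}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Approximating First-Order Optimisation Problems\\ on Monadically Dependent Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that on every monadically dependent class of graphs, every weighted minimisation problem defined by a positive first-order formula has a polynomial-time $O(n^\epsilon)$-approximation, for every $\epsilon>0$. For monotone maximisation problems we obtain the same ratio in time $2^{O(n^\epsilon)}$.

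Among hereditary classes, monadic dependence is the exact limit. This holds unconditionally for the integrality gap of the linear program behind the first result, and under the Exponential Time Hypothesis for the second result.
\end{abstract}

\section{Introduction}

\emph{First-order definable optimisation problems} ask for a set $X$ of vertices of minimum or maximum weight that satisfies a fixed first-order sentence $\phi(X)$. Vertex cover, dominating set, independent set, and their distance versions are of this kind. So are problems with more quantifier alternations, such as minimising the weight of $X$ subject to
\begin{equation}\label{eq:example}
 \forall x\Big(\alpha(x)\to\exists y\big(\beta(x,y)\wedge\forall z\,(\gamma(y,z)\to X(z))\big)\Big),
\end{equation}
where $\alpha,\beta,\gamma$ do not mention $X$. Here every demand $x$ has to choose an option $y$, and all resources $z$ of the chosen options have to be paid for. On general graphs this includes red-blue set cover, for which only polynomial approximation ratios are known \cite{CMV23}.

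Dawar, Grohe, Kreutzer, and Schweikardt \cite{DGKS06} gave approximation schemes on classes with an excluded minor, for minimisation if $\phi$ is positive in $X$ and for maximisation if $\phi$ is negative in $X$. Dvo\v r\'ak extended this to Baker classes \cite{Dv20}. He also found constant-factor approximations for monotone maximisation problems on classes of bounded expansion, and he asked about minimisation problems and about ratios $n^{o(1)}$ on nowhere dense classes \cite{Dv22}. For dense classes beyond bounded clique-width, the closest results we know concern individual problems. For example, on graphs of bounded twin-width given with a contraction sequence, dominating set has a constant-factor approximation \cite{BGKTW21} and independent set has an $n^\epsilon$-approximation \cite{BBDW23}.

The decision problem is now understood much better. Dreier, M\"ahlmann, and Toru\'nczyk \cite{DMT24,DMT26} proved that, under the usual complexity assumption, first-order model checking is fixed-parameter tractable on a hereditary class exactly if the class is \emph{monadically dependent}. These classes include all nowhere dense classes, all monadically stable classes, and all classes of bounded twin-width or merge-width. This leaves the problem of whether the same dividing line governs approximation. Model checking does not answer it: a solution is a set of unbounded size, and the type bounds on which \cite{DMT26} rests hold for each set separately, not for all candidate solutions together.

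We show that the dividing line is the same. Our main result is a deterministic polynomial-time $O(n^\epsilon)$-approximation for all positive first-order minimisation problems, with arbitrary nonnegative weights, on all monadically dependent classes (Theorem~\ref{thm:min}). No decomposition has to be supplied with the input. To the best of our knowledge, this is new even for bounded twin-width. For monotone maximisation problems we achieve the same ratio, although only in subexponential time (Theorem~\ref{thm:max}). Both the integrality gap bound behind the first result and, under the Exponential Time Hypothesis, the second result characterise monadic dependence among hereditary classes (Corollary~\ref{cor:char}).

Our locality lemma resembles the \emph{rank-preserving locality} of Grohe and Schweikardt \cite{GS26}, which goes back to \cite{GKS17} (see also \cite{DT26}). Its lesson is that locality can be used inside a recursion if localising a formula does not increase its rank. The proof in \cite{GS26} is a game with near and far moves, in which the threshold between the two shrinks from round to round. We do not apply the normal form of \cite{GS26} itself. We play a similar game across a \emph{layering} of a dense graph and obtain a locality statement that leaves the formula unchanged. This allows us to round a linear program by induction on the formula. The hard step is a formula $\exists y\,\theta(\bar x,y)$, where the witnesses for all tuples $\bar x$ have to be paid for together. We split the cost of a witness into a near part and a far part. Two sampling arguments, each of which invokes the induction hypothesis for $\theta$ itself, show that the far parts are already paid for and that few near parts serve all tuples. They apply the type bound only to the union of the sampled solutions, which is a single set.

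The sections that follow have these roles.
Section~\ref{sec:prel} defines the problems and states the two results on monadically dependent classes on which our algorithms rely.

Section~\ref{sec:local} introduces layerings and proves the locality lemma.

Section~\ref{sec:dec} decomposes graphs from monadically dependent classes into layerings with small overlap (Theorem~\ref{thm:dec}).

Section~\ref{sec:lp} describes the linear program, and Section~\ref{sec:min}, the technical core, rounds it (Theorem~\ref{thm:round}).

Section~\ref{sec:max} treats maximisation, Section~\ref{sec:lower} proves the converse statements, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prel}

Graphs are finite, simple, and undirected. The input graph is $G$, its vertex set is $V$, and $n=|V|\ge2$. By $N^H_r(v)$ we mean the ball of radius $r$ around $v$ in a graph $H$. Intervals $[i,j]$ consist of integers, and $[j]=[1,j]$. A class is \emph{hereditary} if it is closed under induced subgraphs.

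All algorithms are deterministic. The class, the formula, and $\epsilon$ are fixed; hidden constants and the exponents of polynomial running times may depend on them.

\subsection{Optimisation Problems}

Formulas are first-order formulas over the edge relation $E$ and a unary symbol $X$. We keep them in negation normal form. A formula is \emph{positive} if it contains no literal $\neg X(x)$. We write $G\models\psi[\bar a;Z]$ if $\psi$ holds of the tuple $\bar a$ when $X$ is interpreted by $Z$. For positive $\psi$, this is preserved when $Z$ is enlarged.

A \emph{solution} of a sentence $\phi$ is a set $Z\subseteq V$ with $G\models\phi[Z]$. Given $G$ and weights $w\in\mathbb Q_{\ge0}^V$, the problems $\textsc{Min}_\phi$ and $\textsc{Max}_\phi$ ask for a solution of minimum and of maximum weight $w(Z)=\sum_{u\in Z}w_u$, respectively. An approximation algorithm has to report if there is no solution. We call $\textsc{Max}_\phi$ \emph{monotone} on a class if, in every graph of the class, all subsets of solutions are solutions.

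\subsection{Monadically Dependent Classes}

A \emph{colouring} of a graph is an expansion by unary relations. A class $\CC$ is \emph{monadically dependent} if there is no formula $\eta(x,y)$ such that every graph is an induced subgraph of the graph defined by $\eta$ in some colouring of a member of $\CC$. Closing $\CC$ under induced subgraphs preserves this property.

For a coloured graph $G'$, a tuple $\bar a$, and a set $S$ of vertices, $\tp_q(G',\bar a/S)$ is the set of formulas of quantifier rank at most $q$, with parameters from $S$, that hold of $\bar a$ in $G'$.

\begin{theorem}[Dreier, M\"ahlmann, Toru\'nczyk {\cite[Theorem~1.2]{DMT26}}]\label{thm:types}
Let $\CC$ be monadically dependent, and let $k,q,c\ge0$. There is a $d$ such that for every colouring $G'$ of a graph in $\CC$ with $c$ colours and every set $S$ of vertices, the $k$-tuples $\bar a$ have at most $(|S|+2)^d$ types $\tp_q(G',\bar a/S)$.
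\end{theorem}

The cited statement is the case $c=0$. To obtain the general case, add for each colour a new vertex adjacent to exactly the vertices of that colour, and put the new vertices into $S$. Adding $c$ vertices preserves monadic dependence, because formulas about the old vertices of the enlarged graph can be translated into formulas about a colouring of the old graph.

We write $d_0$ for the exponent in the case $k=1$, $q=c=0$. Thus the vertices of a graph in $\CC$ have at most $(|S|+2)^{d_0}$ distinct neighbourhoods in any set $S$.

A \emph{construction sequence} of $G$ \cite{DT25} is a sequence of pairs $(\mathcal P_t,R_t)$, where $\mathcal P_t$ is a partition of $V$ and $R_t$ is a set of \emph{resolved} pairs of vertices. It starts with singleton parts and no resolved pairs, and it ends with one part and all pairs resolved. Each step either merges two parts, or selects two parts (possibly equal) and resolves all unresolved pairs between them. The pairs resolved in one step must all be edges of $G$ or all be non-edges. The \emph{radius-$r$ width} is the maximum, over all $t$, of the number of parts of $\mathcal P_t$ that meet a ball of radius $r$ in $(V,R_t)$.

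If $u,u'$ lie in the same part of $\mathcal P_t$ and $uv,u'v$ are both unresolved at time $t$, then the two pairs will be resolved in the same step. Hence in this situation
\begin{equation}\label{eq:hom}
 uv\in E(G)\iff u'v\in E(G).
\end{equation}

\begin{theorem}[Dreier, M\"ahlmann, Pilipczuk, Toru\'nczyk \cite{DMPT26}]\label{thm:mw}
Let $\CC$ be monadically dependent, $r\ge1$, and $\delta>0$. Given $G\in\CC$, a construction sequence of radius-$r$ width $O(n^\delta)$ can be computed in polynomial time.
\end{theorem}

\section{A Locality Lemma for Layerings}\label{sec:local}

In a sparse graph, the distance layers around a set have the property that edges do not skip a layer. We allow such edges, provided that they are controlled by few vertices.

\begin{definition}
Let $\rho\ge2$. A \emph{$\rho$-layering} of $G$ is a map $h\colon V\to[0,\rho]$. A set $S\subseteq V$ is a \emph{guard} for $h$ if the following holds for every $i\in[0,\rho-2]$: any two vertices in $\{h\le i\}$ with the same neighbours in $S$ have the same neighbours in $\{h\ge i+2\}$.
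\end{definition}

If $S_1,S_2$ are guards for $h_1,h_2$, then $S_1\cup S_2$ is a guard for $\max(h_1,h_2)$. Indeed, $\{\max(h_1,h_2)\le i\}$ is contained in both $\{h_1\le i\}$ and $\{h_2\le i\}$, and $\{\max(h_1,h_2)\ge i+2\}$ is the union of $\{h_1\ge i+2\}$ and $\{h_2\ge i+2\}$.

Fix $q\ge0$ and let $R=2^{q+1}$. For an $R$-layering $g$ and $Z\subseteq V$, let $G\langle g,Z\rangle$ be $G$ coloured with the layers $\{g=i\}$ and with the set $Z\cap\{g<R\}$. The next lemma has the same quantifier rank in its hypothesis and its conclusion. Its proof resembles the near/far strategy of \cite{GS26}; related uses of locality in dense graphs appear in \cite{BDG22}.

\begin{lemma}\label{lem:local}
Let $g$ be an $R$-layering with guard $S$. Let $Z,Z'\subseteq V$ agree on $\{g>0\}$, let $\bar b,\bar b'$ be tuples from $\{g=0\}$, and let $\bar c$ be a tuple from $\{g=R\}$. If
\[
 \tp_q(G\langle g,Z\rangle,\bar b/S)=\tp_q(G\langle g,Z'\rangle,\bar b'/S),
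\]
then $G\models\psi[\bar b\bar c;Z]\iff G\models\psi[\bar b'\bar c;Z']$ for all $\psi$ of quantifier rank at most $q$.
\end{lemma}

\begin{proof}
We give a winning strategy for Duplicator in the $q$-round Ehrenfeucht--Fra\"iss\'e game on $(G,Z,\bar b\bar c)$ and $(G,Z',\bar b'\bar c)$. Every pair of chosen vertices is called \emph{near} or \emph{far}. With $j$ rounds left, she maintains an interval $[\alpha,\beta]\subseteq[0,R]$ with $\beta-\alpha=2^{j+1}$ such that:
\begin{itemize}
\item[(I)] the near vertices lie in $\{g\le\alpha\}$, and the two tuples they form have the same rank-$j$ type over $S$ in $G\langle g,Z\rangle$ and $G\langle g,Z'\rangle$, respectively;
\item[(II)] every far pair consists of the same vertex twice, and this vertex lies in $\{g\ge\beta\}$.
\end{itemize}
Initially, $\bar b,\bar b'$ are near, $\bar c$ is far, and the interval is $[0,R]$.

Suppose Spoiler picks $u$, on either side, and let $\gamma=\alpha+2^j$. If $g(u)\le\gamma$, the move is near. By (I), Duplicator has an answer that keeps the rank-$(j-1)$ types equal. It lies in the same layer as $u$, since the layers are colours. The new interval is $[\gamma,\beta]$. If $g(u)>\gamma$, the move is far. She answers with $u$, and the new interval is $[\alpha,\gamma]$.

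At the end, $\beta=\alpha+2$. Atomic formulas about near vertices are preserved by (I), as $\alpha<R$. Those about far vertices are preserved by (II), as $\beta>0$. A near vertex is never equal to a far vertex. Finally, the two vertices of a near pair have the same neighbours in $S$, and hence the same neighbours in $\{g\ge\alpha+2\}$.
\end{proof}

We will use the lemma from both ends of a layering. Let $\rho=2R-1$. For a $\rho$-layering $h$, we put
\begin{equation}\label{eq:sets}
 Y_h=\{h=0\},\qquad I_h=\{h<R\},\qquad O_h=\{h\ge R\},\qquad A_h=\{h=\rho\}.
\end{equation}

\begin{lemma}\label{lem:classes}
Let $\CC$ be monadically dependent, and let $\theta(x_1,\dots,x_k,y)$ have quantifier rank at most $q$. There is a $d$ such that the following holds for every $G\in\CC$, every $\rho$-layering $h$ with guard $S$, and $T=(|S|+2)^d$.
\begin{enumerate}
\item[(a)] For every $Z\subseteq I_h$ there is an equivalence relation on $Y_h$ with at most $T$ classes such that equivalent $b,b'$ satisfy
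\[
G\models\theta[\bar ab;N]\iff G\models\theta[\bar ab';N]
\]
for all $\bar a\in A_h^k$ and all $N$ with $N\cap I_h=Z$.
\item[(b)] For every $Z\subseteq O_h$ there is an equivalence relation on $A_h^k$ with at most $T$ classes such that equivalent $\bar a,\bar a'$ satisfy
\[
G\models\theta[\bar ab;N]\iff G\models\theta[\bar a'b;N]
\]
for all $b\in Y_h$ and all $N$ with $N\cap O_h=Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $g=\min(h,R)$. This layering has guard $S$, and $\{g<R\}=I_h$. Hence $G\langle g,N\rangle=G\langle g,Z\rangle$ for all $N$ in question. Classify the vertices of $Y_h$ by their rank-$q$ type over $S$ in this coloured graph, and apply Lemma~\ref{lem:local} and Theorem~\ref{thm:types}.

For (b), let $g=\min(\rho-h,R)$. Then $\{g=0\}=A_h$, $\{g<R\}=O_h$, and $Y_h\subseteq\{g=R\}$. To find a guard, select for every $i\in[0,\rho-2]$ one vertex of $\{h\le i\}$ for each neighbourhood in $S$ that occurs there. Let $S'$ consist of all selected vertices, so $|S'|\le\rho(|S|+2)^{d_0}$. Every vertex of $\{h\le i\}$ has the same neighbours in $\{h\ge i+2\}$ as its selected representative. Thus two vertices of $\{h\ge i+2\}$ that agree on $S'$ agree on $\{h\le i\}$, which means that $S'$ is a guard for $g$. Now argue as in (a), with types over $S'$.
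\end{proof}

\section{A Decomposition into Layerings}\label{sec:dec}

The goal of this section is an analogue, for layerings, of the well-separated pair decompositions of computational geometry \cite{CK95}. A construction sequence may be long and unbalanced, so we first extract from it a single graph with small balls. The result is a quantitative relative of flip-separability \cite{BBE25}.

\subsection{Making Balls Small}

\begin{lemma}\label{lem:freeze}
Given a graph $G$, a construction sequence of radius-$3r$ width $\omega$, and a number $b\ge1$, one can compute in polynomial time a graph $H$ on $V$ and a partition $V_1,\dots,V_p$ of $V$ with $p\le\omega n/b+1$ such that:
\begin{enumerate}
\item[(i)] every ball of radius $r$ in $H$ has at most $b$ vertices;
\item[(ii)] if $u,u'\in V_i$ and $v\in V_j$ with $i\le j$, and $v\notin N_1^H(u)\cup N_1^H(u')$, then $uv\in E(G)\iff u'v\in E(G)$.
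\end{enumerate}
\end{lemma}

\begin{proof}
We follow the sequence and maintain a graph $H$, a set $F$ of \emph{frozen} vertices, and a set $D$ of \emph{retired} vertices. Initially $H$ has no edges and $F=D=\emptyset$. Merge steps are ignored.

Consider a resolve step from time $t$ to $t+1$. Let $H^+$ denote $H$ together with all pairs of $R_{t+1}\setminus R_t$ that have no endpoint in the current set $F$. As long as there is a vertex $z$ with $|N_r^{H^+}(z)\setminus D|>b$, we perform a \emph{round}: we add $N_r^{H^+}(z)$ to $D$ and $N_{3r}^{H^+}(z)$ to $F$, and then update $H^+$. When no such $z$ is left, we set $H:=H^+$. At all times,
\begin{equation}\label{eq:inv}
 |N_r^H(v)\setminus D|\le b\qquad\text{for all }v\in V.
\end{equation}

Every round retires more than $b$ new vertices, so there are at most $n/b$ rounds altogether. The vertices newly frozen in a round lie in a ball of radius $3r$ of $(V,R_{t+1})$. Hence $\mathcal P_t=\mathcal P_{t+1}$ splits them into at most $\omega$ sets. We list all these sets in the order of the rounds, followed by the set of vertices that are never frozen. This is the partition $V_1,\dots,V_p$.

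For (ii), suppose that $V_i$ was frozen in the step from $t$ to $t+1$. None of $u,u',v$ was frozen before this step. So if $uv$ or $u'v$ were in $R_t$, it would be an edge of $H$. Thus \eqref{eq:hom} applies. The vertices that are never frozen form a clique of $H$, and for them (ii) is vacuous.

For (i), say that a round with centre $z$ \emph{settles} the vertices $u\in N_{2r}^{H^+}(z)$. For such $u$, the round freezes all of $N_r^{H^+}(u)\supseteq N_r^H(u)$. Frozen vertices receive no further edges in $H$, so $N_r^H(u)$ never changes again.

Fix $v$, and consider the moment just before $v$ is first settled, or the end of the procedure if it is never settled. Suppose that at this moment $N_r^H(v)$ contains a retired vertex $u$. The round that retired $u$, say with centre $z$ and graph $H^+$, also settled $u$. Therefore
\[
 v\in N_r^H(u)\subseteq N_r^{H^+}(u)\subseteq N_{2r}^{H^+}(z),
\]
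and that round settled $v$, a contradiction. Hence $|N_r^H(v)|\le b$ by \eqref{eq:inv}, and this ball is final.
\end{proof}

For $Y\subseteq V$, the \emph{distance layering} $g_Y$ is defined by $g_Y(v)=\min(\rho,\dist^H(Y,v))$, where $g_\emptyset$ is constantly $\rho$.

\begin{lemma}\label{lem:guard}
In the situation of Lemma~\ref{lem:freeze}, with $G\in\CC$, every $g_Y$ has a guard in $G$ of size at most $\rho(p+2)^{d_0+1}$, which can be computed in polynomial time.
\end{lemma}

\begin{proof}
Fix $i$, and let $I=\{g_Y\le i\}$ and $O=\{g_Y\ge i+2\}$. These sets are disjoint, and no edge of $H$ joins them. Let $S_0$ contain one vertex from each nonempty set $O\cap V_j$.

Suppose that $u,u'\in I\cap V_l$ have the same $G$-neighbours in $S_0$, and let $v\in O\cap V_j$. If $j\ge l$, then $u$ and $u'$ agree on $v$ by (ii). If $j<l$, let $v^*\in S_0\cap V_j$. By (ii), neither $u$ nor $u'$ distinguishes $v$ from $v^*$, so again they agree on $v$. Thus the vertices of $I$ have at most $p(p+2)^{d_0}$ distinct neighbourhoods in $O$.

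Starting from the empty set, repeatedly add a vertex of $O$ that distinguishes two vertices of $I$ not distinguished so far. This stops after at most $p(p+2)^{d_0}$ steps. The union of the resulting sets, over all $i$, is a guard.
\end{proof}

\subsection{Blocks}

The following is the standard ball-growing argument for network decompositions (cf.\ \cite{AGLP89,LS93}).

\begin{lemma}\label{lem:blocks}
Let $H$ have at most $n$ vertices, let $\ell,s\ge1$, and let $c=\lceil n^{1/s}\ln n\rceil+1$. In polynomial time one can partition $V(H)$ into \emph{blocks} and assign each block a label from $[c]$ such that every block lies in a ball of radius $s\ell$, and distinct blocks with the same label have distance greater than $\ell$.
\end{lemma}

\begin{proof}
For each label in turn, let $W$ be the set of vertices not yet in a block. While $W\ne\emptyset$, pick $z\in W$ and $j\in[0,s-1]$ with
\[
|N^H_{(j+1)\ell}(z)\cap W|\le n^{1/s}\,|N^H_{j\ell}(z)\cap W|.
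\]
Such a $j$ exists because $|W|\le n$. Make $N^H_{j\ell}(z)\cap W$ a block, and remove $N^H_{(j+1)\ell}(z)$ from $W$. Each label covers at least an $n^{-1/s}$ fraction of the remaining vertices, so $c$ labels suffice.
\end{proof}

\subsection{The Decomposition Theorem}

A \emph{hierarchy} on a set $U$ is a rooted binary tree whose leaves are the elements of $U$. We identify each node with the set of leaves below it.

\begin{theorem}\label{thm:dec}
Let $\CC$ be monadically dependent, $\rho\ge2$, $k\ge1$, and $\epsilon>0$. There are a bound $K=O(n^\epsilon)$ and a polynomial-time algorithm that, given $G\in\CC$, computes the following objects. All layerings are $\rho$-layerings and come with a guard of size at most $K$.
\begin{enumerate}
\item[(a)] A list $\CH$ of layerings such that
\begin{enumerate}
\item[(a1)] every vertex $u$ satisfies $h(u)<\rho$ for at most $K$ members $h$;
\item[(a2)] for every $\bar a\in V^k$ there are at most $K$ members $h$, each with value $\rho$ on all entries of $\bar a$, whose sets $\{h=0\}$ cover all vertices not in $\bar a$.
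\end{enumerate}
\item[(b)] A partition of $V$ into at most $K$ sets $U$, a hierarchy on each $U$, and for every node $U'$ of this hierarchy a layering with value $0$ on $U'$ and value $\rho$ on $U\setminus U'$.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to treat $k=1$. For larger $k$, apply this case with $\epsilon/k$ and take the maxima of all $k$-tuples of members of $\CH$. This replaces $K$ by $K^k$ in (a1) and (a2), and it multiplies the size of the guards by at most $k$.

We may assume that $\CC$ is hereditary. Let
\[
 \delta=\frac{\epsilon}{2(d_0+1)},\qquad L=\lceil1/\delta\rceil,\qquad s=\lceil2L/\epsilon\rceil,\qquad r=3\rho s.
\]
Further, let $m=\lceil n^\delta\rceil$ and $\lambda=\lceil\log_2n\rceil$, and let $c$ be as in Lemma~\ref{lem:blocks}. Theorem~\ref{thm:mw} provides construction sequences of radius-$3r$ width at most $\omega=O(n^\delta)$ for all induced subgraphs of $G$. Put $W=\rho(\omega m+3)^{d_0+1}=O(n^\epsilon)$.

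By induction on $j\le L$, we construct (a) and (b) for $G[C]$, for any given nonempty $C\subseteq V$ with $|C|\le m^j$. The guards will have size at most $jW$, the counts in (a1) and (a2) will be at most $(3c\lambda)^j$, and the partition in (b) will have at most $c^j$ sets. As $m^L\ge n$ and $(3c\lambda)^L=O(n^\epsilon)$, the case $j=L$ proves the theorem.

For $j=0$, the set $C$ is a singleton. We take the empty list in (a) and the zero layering in (b).

Let $j\ge1$. Apply Lemma~\ref{lem:freeze} to $G[C]$ with $b=m^{j-1}$, and let $H$ be the resulting graph. Then $p\le\omega m+1$, so by Lemma~\ref{lem:guard} all distance layerings have guards of size at most $W$. Apply Lemma~\ref{lem:blocks} to $H$ with $\ell=2\rho$, and for each block $B$ let $C_B=\{g_B<\rho\}$. This set lies in a ball of radius $r$ of $H$, so $|C_B|\le m^{j-1}$, and we can apply the induction hypothesis to it. For blocks with the same label, the sets $C_B$ are disjoint.

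The \emph{lift} of a layering $h'$ of $G[C_B]$ is the layering of $G[C]$ that equals $\max(g_B,h')$ on $C_B$ and $\rho$ elsewhere. As for maxima, the union of a guard for $g_B$ and a guard for $h'$ is a guard for the lift.

\smallskip\noindent
\emph{Part (a).} Name the blocks by distinct bit strings of length $\lambda$. For every label, every position, and each of the two bit values, let $Y$ be the union of the blocks with this label that have this value at this position, and put $g_Y$ on the list. Add the lifts of all layerings in the lists for the sets $C_B$. A vertex lies in at most $c$ sets $C_B$, so the count in (a1) is at most
\begin{equation}\label{eq:count}
 2c\lambda+c(3c\lambda)^{j-1}\le(3c\lambda)^j.
\end{equation}
For (a2), let $a\in C$, and let $B$ be a block. Suppose first that $a\notin C_B$. At most one block $B'$ with the label of $B$ has $a\in C_{B'}$. Choose a position at which the names of $B$ and $B'$ differ, or any position if there is no such $B'$. It yields a listed $g_Y$ with $B\subseteq Y$ and $g_Y(a)=\rho$. Now suppose that $a\in C_B$, which happens for at most $c$ blocks. Then the lifts of the layerings that (a2) provides for $a$ in $G[C_B]$ have value $\rho$ at $a$, and their zero sets cover $B\setminus\{a\}$. The total number of layerings used is again bounded by \eqref{eq:count}.

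\smallskip\noindent
\emph{Part (b).} Let $U_{B,l}$, for $l\in[c^{j-1}]$, be the partition of $C_B$, where we allow empty sets. For each label and each $l$, let $U$ be the union of the pieces $B\cap U_{B,l}$ over all blocks $B$ with this label. These sets partition $C$. Restrict the hierarchy on $U_{B,l}$ to $B$, and join the hierarchies on the nonempty pieces by an arbitrary binary tree. For a node inside a piece, use the lift of its layering. For a node that is a union of pieces, use $g_Y$, where $Y$ is the union of the corresponding blocks. Both choices are correct because blocks with the same label have distance greater than $2\rho$ in $H$.

\smallskip
The recursion has depth $L$ and makes at most $n$ calls at each node, so the running time is polynomial.
\end{proof}

\section{A Linear Programming Relaxation}\label{sec:lp}

Our relaxation translates conjunction into intersection and disjunction into convex hull. This is a familiar device in disjunctive programming \cite{Bal98,FHW21}. For $f\in\mathbb R^V$ and $I\subseteq V$, we write $w\cdot f=\sum_uw_uf_u$, and $f|_I$ is the vector that equals $f$ on $I$ and $0$ elsewhere. The indicator vector of $Z$ is $\mathbf 1_Z$.

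\begin{definition}
For a positive formula $\psi(\bar x)$ and a tuple $\bar a$, define $Q(\psi,\bar a)\subseteq\mathbb R_{\ge0}^V$ as follows. If $X$ does not occur in $\psi$, then $Q(\psi,\bar a)$ is $\mathbb R_{\ge0}^V$ if $\psi$ holds of $\bar a$, and empty if it does not. Otherwise,
\begin{align*}
 Q(X(x_i),\bar a)&=\{f\ge0: f_{a_i}\ge1\},\\
 Q(\psi_1\wedge\psi_2,\bar a)&=Q(\psi_1,\bar a)\cap Q(\psi_2,\bar a),&
 Q(\forall y\,\theta,\bar a)&=\textstyle\bigcap_{b\in V}Q(\theta,\bar ab),\\
 Q(\psi_1\vee\psi_2,\bar a)&=\conv\big(Q(\psi_1,\bar a)\cup Q(\psi_2,\bar a)\big),&
 Q(\exists y\,\theta,\bar a)&=\conv\textstyle\bigcup_{b\in V}Q(\theta,\bar ab).
\end{align*}
\end{definition}

By induction, $Q(\psi,\bar a)$ is convex and upward closed, and it contains $\mathbf 1_Z$ whenever $G\models\psi[\bar a;Z]$. Two consequences will be used repeatedly.
\begin{itemize}
\item[(Q1)] Suppose that a random set $N$ satisfies $\Pr[u\in N]\le f_u$ for all $u$, and that $G\models\psi[\bar a;N]$ with probability at least $\pi>0$. Then $f/\pi\in Q(\psi,\bar a)$. To see this, take the expectation of $\mathbf 1_N$ conditioned on success.
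\item[(Q2)] Suppose that $f\in\conv\bigcup_{i\in J}Q_i$ for sets $Q_i$ of the above form, and that $J$ is covered by $l$ subsets. Then $lf\in\conv\bigcup_{i\in J'}Q_i$ for one of these subsets $J'$. Indeed, one of them carries total coefficient at least $1/l$.
\end{itemize}

For fixed $\psi$, these sets are projections of polyhedra with polynomial-size descriptions. To see this, attach a pair $(f,t)\ge0$ of variables to each node of the evaluation tree of $\psi[\bar a]$, with $t=1$ at the root. The constraint for a false subformula without $X$ is $t=0$, and the constraint for $X(x_i)$ is $f_{a_i}\ge t$. A conjunctive node passes its pair to all children. At a disjunctive node, the pair is the sum of the pairs of the children. By induction and upward closure, $(f,t)$ extends to a solution below a node exactly if $t=0$ or $f/t$ lies in the set $Q$ of that node.

Hence we can test membership in, and optimise over, these sets and convex hulls of their unions in polynomial time. All convex combinations that represent rational vectors can be chosen rational. For a positive sentence $\phi$, the \emph{relaxation} of $\textsc{Min}_\phi$ is to minimise $w\cdot f$ over $f\in Q(\phi)$.

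\section{Minimisation Problems}\label{sec:min}

Call $N\subseteq V$ a \emph{rounding} of $f$ for $\psi(\bar x)$ if $G\models\psi[\bar a;N]$ for \emph{all} tuples $\bar a$ with $f\in Q(\psi,\bar a)$.

\begin{theorem}\label{thm:round}
Let $\CC$ be monadically dependent, $\psi(\bar x)$ positive, and $\epsilon>0$. There is a polynomial-time algorithm that, given $G\in\CC$ and $w,f\in\mathbb Q_{\ge0}^V$, computes a rounding $N$ of $f$ for $\psi$ with $w(N)\le O(n^\epsilon)\,w\cdot f$.
\end{theorem}

The proof is by induction on $\psi$. We prepare the existential step with two lemmas. Both are inspired by the double sampling proof of the $\epsilon$-net theorem \cite{HW87}.

\subsection{Localising and Sharing Witnesses}

Throughout this subsection we fix $G$, a positive formula $\theta(x_1,\dots,x_k,y)$, and a layering $h$ for which Lemma~\ref{lem:classes} holds with the integer bound $T$. We drop the index $h$ from the sets in \eqref{eq:sets}. We also assume that $\kappa\ge1$ is an integer such that, for all rational $w,f\ge0$, there is a rounding of $f$ for $\theta$ of weight at most $\kappa\,w\cdot f$.

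By linear programming duality (cf.\ \cite{CV02}), the assumption has the following consequence.
\begin{itemize}
\item[(R)] For every rational $f\ge0$ there is a random rounding $N$ of $f$ for $\theta$ with $\Pr[u\in N]\le\kappa f_u$ for all $u$.
\end{itemize}
Otherwise, a rational $w\ge0$ would strictly separate the convex hull of the indicator vectors of the roundings from $\{f':f'\le\kappa f\}$, and every rounding would have weight greater than $\kappa\,w\cdot f$.

The first lemma says that a fractional choice among witnesses in $Y$ can be replaced by a single witness. Apart from scaling $f$, we only have to pay inside $I$.

\begin{lemma}\label{lem:localise}
Let $w,f\ge0$ be rational, $\bar a\in A^k$, and $f\in\conv\bigcup_{b\in Y}Q(\theta,\bar ab)$. Then there are $b\in Y$ and $P\subseteq I$ with
\[
 w(P)\le4\kappa\,w\cdot f|_I\qquad\text{and}\qquad\mathbf 1_P+8T\kappa f\in Q(\theta,\bar ab).
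\]
\end{lemma}

\begin{proof}
Write $f$ as a rational convex combination of vectors $f^b\in Q(\theta,\bar ab)$ with $b\in Y$. Draw $b$ according to the coefficients, and then draw a rounding of $f^b$ by (R). Let $(b_1,N_1),\dots,(b_{2T},N_{2T})$ be independent repetitions of this experiment. Then $G\models\theta[\bar ab_i;N_i]$ and $\Pr[u\in N_i]\le\kappa f_u$. Put
\[
 Z=I\cap(N_1\cup\dots\cup N_{2T}),\qquad N=(N_1\cap I)\cup N_2\cup\dots\cup N_{2T}.
\]
Note that $N\cap I=Z$.

Fix, for every subset of $I$, an equivalence relation as in Lemma~\ref{lem:classes}(a), and consider the one for $Z$. There are at most $T$ indices $i$ such that $b_i$ is equivalent to no $b_j$ with $j\ne i$. The set $Z$ depends symmetrically on the samples. Hence, with probability at least $1/2$, the vertex $b_1$ is equivalent to some $b_j$ with $j\ge2$. In this case $G\models\theta[\bar ab_j;N]$, because $N_j\subseteq N$ and $\theta$ is positive. It follows that $G\models\theta[\bar ab_1;N]$.

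Let $\pi$ be the conditional probability of $G\models\theta[\bar ab_1;N]$ given $(b_1,N_1)$. Its expectation is at least $1/2$, so $\pi\ge1/4$ with probability at least $1/3$. By Markov's inequality, $w(N_1\cap I)>4\kappa\,w\cdot f|_I$ with probability at most $1/4$. We can therefore fix a value of $(b_1,N_1)$ with $\pi\ge1/4$ and $w(N_1\cap I)\le4\kappa\,w\cdot f|_I$. Let $b=b_1$ and $P=N_1\cap I$.

Fixing the first sample does not affect the others, so now $\Pr[u\in N]\le2T\kappa f_u$ for $u\notin P$. Conditioned also on $G\models\theta[\bar ab;N]$, the expectation of $\mathbf 1_N$ is at most $\mathbf 1_P+8T\kappa f$. This expectation belongs to $Q(\theta,\bar ab)$.
\end{proof}

The second lemma says that among any $T+1$ tuples, one can use the witness of another. Let $M=\kappa(T+1)^3$.

\begin{lemma}\label{lem:share}
Let $f\ge0$ be rational. For $i\in[T+1]$, let $\bar a_i\in A^k$ and $b_i\in Y$, and let $p_i\ge0$ be a rational vector that vanishes outside $I$, such that $p_i+f\in Q(\theta,\bar a_ib_i)$. Then there are $i\ne j$ with
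\[
 M(p_i+f)\in Q(\theta,\bar a_jb_i).
\]
\end{lemma}

\begin{proof}
Draw a rounding $N_i$ of $p_i+f$ by (R), for each $i$. Put
\[
 Z=O\cap(N_1\cup\dots\cup N_{T+1}),\qquad N_i'=(N_i\cap I)\cup Z.
\]
Then $N_i\subseteq N'_i$, so $G\models\theta[\bar a_ib_i;N_i']$. As all the vectors $p_l$ vanish on $O$, we have
\[
\Pr[u\in N_i']\le(T+1)\kappa\,(p_i+f)_u\qquad\text{for all }u.
\]
For every outcome, there are $i\ne j$ such that $\bar a_i$ and $\bar a_j$ are equivalent in the relation that Lemma~\ref{lem:classes}(b) provides for $Z$. Since $N'_i\cap O=Z$, this gives $G\models\theta[\bar a_jb_i;N_i']$. For some fixed pair $i\ne j$, the latter event has probability at least $(T+1)^{-2}$. Now apply (Q1).
\end{proof}

\subsection{The Rounding Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
We prove the statement for all $\epsilon$ simultaneously. Adding a dummy variable if necessary, we assume that $\bar x$ has length $k\ge1$.

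If $X$ does not occur in $\psi$, take $N=\emptyset$. For $X(x_i)$, take $N=\{u:f_u\ge1\}$. For $\psi_1\wedge\psi_2$, take the union of roundings of $f$ for $\psi_1$ and $\psi_2$. For $\psi_1\vee\psi_2$, take the union of roundings of $2f$ for $\psi_1$ and $\psi_2$, which is correct by (Q2). A rounding of $f$ for $\theta(\bar x,y)$ is also one for $\forall y\,\theta$.

It remains to consider $\psi=\exists y\,\theta(\bar x,y)$. Let $q$ be the quantifier rank of $\theta$, and let $\rho=2^{q+2}-1$. The induction hypothesis gives an algorithm for $\theta$ with an integer ratio $\kappa=O(n^{\epsilon/10})$. Let $d\ge1$ be the exponent from Lemma~\ref{lem:classes}. Compute the list $\CH$ of Theorem~\ref{thm:dec}(a) with an integer bound $K=O(n^{\epsilon/(10d)})$, and let $T=(K+2)^d=O(n^{\epsilon/10})$. Put
\[
 f_1=(K+k)f,\qquad f_2=8T\kappa f_1.
\]
We shall compute a vector $f^*$ such that
\begin{equation}\label{eq:goal}
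 f\in Q(\psi,\bar a)\quad\Longrightarrow\quad f^*\in Q(\theta,\bar ab)\text{ for some }b\in V.
\end{equation}
Any rounding of $f^*$ for $\theta$ is then a rounding of $f$ for $\psi$.

For each $h\in\CH$, we proceed in three steps.

\smallskip\noindent
\emph{Step 1.} Compute the set $\mathcal A_h$ of all $\bar a\in A_h^k$ with $f_1\in\conv\bigcup_{b\in Y_h}Q(\theta,\bar ab)$.

\smallskip\noindent
\emph{Step 2.} For each $\bar a\in\mathcal A_h$, find a vertex $b_{h,\bar a}\in Y_h$ and a vector $p_{h,\bar a}\ge0$ that vanishes outside $I_h$, such that $p_{h,\bar a}+f_2\in Q(\theta,\bar ab_{h,\bar a})$ and $w\cdot p_{h,\bar a}$ is minimum. This takes one linear program for each vertex of $Y_h$. By Lemma~\ref{lem:localise}, such a pair exists, and
\begin{equation}\label{eq:cost}
 w\cdot p_{h,\bar a}\le4\kappa\,w\cdot f_1|_{I_h}.
\end{equation}

\smallskip\noindent
\emph{Step 3.} For $\bar a,\bar a'\in\mathcal A_h$, say that $\bar a$ \emph{serves} $\bar a'$ if $M(p_{h,\bar a}+f_2)\in Q(\theta,\bar a'b_{h,\bar a})$. Every tuple serves itself. Join two distinct tuples by an edge if one serves the other. By Lemma~\ref{lem:share}, this graph has no independent set of size $T+1$. By Tur\'an's theorem, any $l$ tuples therefore span at least $\frac l2(\frac lT-1)$ edges. So one of them serves at least $\frac12(\frac lT-1)+1\ge\frac l{2T}$ of them. Choosing greedily, we find a set $\mathcal D_h\subseteq\mathcal A_h$ of size at most $2Tk\ln n+1$ such that every tuple in $\mathcal A_h$ is served by a tuple in $\mathcal D_h$.

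\smallskip
Finally, we let
\[
 f^*=M\Big(f_2+\sum_{h\in\CH}\ \sum_{\bar a\in\mathcal D_h}p_{h,\bar a}\Big).
\]
To verify \eqref{eq:goal}, suppose that $f\in Q(\psi,\bar a)$. By (a2), the set $V$ is covered by the $k$ singletons $\{a_i\}$ and at most $K$ sets $Y_h$ with $\bar a\in A_h^k$. By (Q2), either $f_1\in Q(\theta,\bar aa_i)$ for some $i$, or $\bar a\in\mathcal A_h$ for some $h$. In the first case we are done, since $f^*\ge f_1$. In the second case, $\bar a$ is served by some $\bar a'\in\mathcal D_h$, and $f^*\ge M(p_{h,\bar a'}+f_2)$.

By (a1), every vertex belongs to at most $K$ sets $I_h$. With \eqref{eq:cost} we obtain
\[
 w\cdot f^*\le M\big(8T\kappa+4\kappa K(2Tk\ln n+1)\big)(K+k)\,w\cdot f.
\]
The algorithm for $\theta$ turns $f^*$ into a set of weight at most
\[
 \kappa\,w\cdot f^*=O(\kappa^3T^4K^2\log n)\,w\cdot f=O(n^\epsilon)\,w\cdot f.
\]
The step solves polynomially many linear programs of polynomial size and makes one recursive call. The depth of the recursion is bounded by the length of $\psi$, so both the bit lengths and the running time remain polynomial.
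\end{proof}

Note that the random sets occur only in the analysis. We now obtain our main result.

\begin{theorem}\label{thm:min}
Let $\CC$ be a monadically dependent class, $\phi$ a positive sentence, and $\epsilon>0$. Then $\textsc{Min}_\phi$ has a polynomial-time $O(n^\epsilon)$-approximation on $\CC$. Moreover, the solution found has weight at most $O(n^\epsilon)$ times the optimum of the relaxation.
\end{theorem}

\begin{proof}
The set $Q(\phi)$ contains the indicator vectors of all solutions. If it is empty, there is no solution. Otherwise, compute an optimal $f\in Q(\phi)$ and apply Theorem~\ref{thm:round}.
\end{proof}

\section{Maximisation Problems}\label{sec:max}

For maximisation, we use part (b) of the decomposition theorem and dynamic programming over representative partial solutions, in the manner of \cite{BTV11}.

\begin{theorem}\label{thm:max}
Let $\CC$ be a monadically dependent class, $\phi$ a sentence such that $\textsc{Max}_\phi$ is monotone on $\CC$, and $\epsilon>0$. Then $\textsc{Max}_\phi$ has an $O(n^\epsilon)$-approximation on $\CC$ that runs in time $2^{O(n^\epsilon)}$, up to a factor polynomial in the input length.
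\end{theorem}

\begin{proof}
Let $q$ be the quantifier rank of $\phi$. Apply Theorem~\ref{thm:dec}(b) with $\rho=R=2^{q+1}$ and $K=O(n^{\epsilon'})$, where $\epsilon'\le\epsilon$ will be chosen below. If $Z^*$ is an optimal solution, then each $Z^*\cap U$ is a solution, and one of these has weight at least $w(Z^*)/K$. So it suffices to find, for each set $U$ of the partition, a heaviest solution contained in $U$.

Let $U'$ be a node of the hierarchy on $U$, with layering $g$ and guard $S$. The \emph{signature} of $Z\subseteq U'$ is the rank-$q$ type of the empty tuple over $S$ in $G\langle g,Z\rangle$. For $Z''\subseteq U\setminus U'$ we have $G\langle g,Z\cup Z''\rangle=G\langle g,Z\rangle$. Hence, by Lemma~\ref{lem:local}, sets $Z,Z'$ with the same signature are \emph{interchangeable}:
\[
 G\models\phi[Z\cup Z'']\iff G\models\phi[Z'\cup Z'']\qquad\text{for all }Z''\subseteq U\setminus U'.
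\]

We count signatures using type trees, as in \cite{DMT26}. The rank-$(q-j)$ type of a $j$-tuple over $S$ is determined by its atomic type over $S$ together with, if $j<q$, the set of rank-$(q-j-1)$ types of its one-vertex extensions. This gives a canonical tree for each signature, computable in polynomial time. The tree has height $q$, and by Theorem~\ref{thm:types} its nodes have $(K+2)^{O(1)}$ children. Each node is labelled by $O((K+q)^2)$ bits. Thus there are at most $2^{(K+2)^e}$ signatures, where $e\ge1$ depends only on $\CC$ and $q$. We choose $\epsilon'=\epsilon/e$.

Going up the hierarchy, we compute a family $\mathcal F(U')$ of subsets of $U'$ such that every $Z\subseteq U'$ is interchangeable with a member of weight at least $w(Z)$. At a leaf, we keep both subsets. At a node with children $U_1,U_2$, we form all unions $Z_1\cup Z_2$ with $Z_i\in\mathcal F(U_i)$ and keep a heaviest one for each signature. This is correct, because we can first exchange $Z\cap U_1$ and then $Z\cap U_2$. The families have size $2^{O(n^\epsilon)}$. At the root, a heaviest solution in $\mathcal F(U)$ is a heaviest solution contained in $U$.
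\end{proof}

\section{Classes That Are Not Monadically Dependent}\label{sec:lower}

The converse statements follow from the fact that all other hereditary classes encode all graphs efficiently.

\begin{theorem}[Dreier, M\"ahlmann, Toru\'nczyk {\cite[Theorem~1.8]{DMT24}}]\label{thm:interpret}
Let $\CC$ be hereditary and not monadically dependent. There are formulas $\nu(x)$ and $\eta(x,y)$ and a polynomial-time algorithm that, given a graph $H$, computes a graph $G\in\CC$ in which $\nu$ and $\eta$ define the vertices and edges of a copy of $H$.
\end{theorem}

\begin{corollary}\label{cor:char}
For a hereditary class $\CC$, the statements (1) and (2) below are equivalent. If the Exponential Time Hypothesis holds, they are also equivalent to (3).
\begin{enumerate}
\item[(1)] $\CC$ is monadically dependent.
\item[(2)] For every positive sentence $\phi$ and every $\epsilon>0$, the optimum of $\textsc{Min}_\phi$ on $\CC$ is at most $O(n^\epsilon)$ times the optimum of its relaxation.
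\item[(3)] For every monotone problem $\textsc{Max}_\phi$ and every $\epsilon>0$, the unit-weight instances in $\CC$ have an $O(n^\epsilon)$-approximation in time $2^{O(n^\epsilon)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:min} and~\ref{thm:max}, (1) implies (2) and (3). Suppose that (1) fails, and take $\nu,\eta$ from Theorem~\ref{thm:interpret}.

For $m\ge5$, define a graph $H_m$ as follows. It has a \emph{resource} for each $z\in\mathbb Z_m$, with a pendant leaf attached, and a \emph{demand} for each nonzero $t\in\mathbb Z_m$. For each such pair $(t,z)$ it has an \emph{option}, adjacent to the demand $t$ and to the resources $z$ and $z+t$. Resources are the neighbours of leaves, and options are the vertices of degree $3$, so all sorts are first-order definable.

Let $G_m\in\CC$ encode $H_m$; it has $m^{O(1)}$ vertices. Using $\nu$ and $\eta$, we obtain a sentence $\phi$ of the form \eqref{eq:example} saying that every demand has an option whose two resources are both in $X$. Let $f$ be $2/m$ on the resources and $0$ elsewhere. For each demand $t$, the vector $f$ is the average of the vectors $\mathbf 1_{\{z,z+t\}}$ over all $z$. Thus $f\in Q(\phi)$, and with unit weights the relaxation has optimum at most $2$. On the other hand, every nonzero $t$ is a difference of two resources in a solution, so every solution has size at least $\sqrt{m-1}$. Hence (2) fails.

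Now let $\phi$ say that all elements of $X$ satisfy $\nu$ and that no two distinct elements of $X$ satisfy $\eta$. Then $\textsc{Max}_\phi$ is monotone, and on the encoding of a graph $H$ it is the independent set problem for $H$. If (3) holds, then for every $\epsilon>0$ the independence number of $m$-vertex graphs can be approximated within $O(m^\epsilon)$ in time $2^{O(m^\epsilon)}$. Approximation within $\sqrt m$ is NP-hard \cite{Zuc07}. So \textsc{3-Sat} can be solved in subexponential time, contrary to the hypothesis.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that positive first-order minimisation problems can be approximated within $O(n^\epsilon)$ in polynomial time on all monadically dependent classes, and monotone maximisation problems within the same ratio in subexponential time. In the senses made precise in Corollary~\ref{cor:char}, no other hereditary class has these properties.

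Several questions remain. We do not know whether Theorem~\ref{thm:max} holds with polynomial running time. Theorem~\ref{thm:min} needs a syntactically positive sentence, and our proof does not cover sentences whose solutions merely happen to be closed under supersets. Our converse for minimisation concerns the relaxation, not arbitrary algorithms. Finally, it would be interesting to know whether the relaxation has a constant integrality gap on classes of bounded merge-width.

\end{document}
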